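\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newcommand{\nc}{\newcommand}
\nc{\slt}{\mathfrak{sl}_2}
\nc{\g}{\mathfrak{g}}
\nc{\h}{\mathfrak{h}}
\nc{\n}{\mathfrak{n}}
\nc{\un}{\mathfrak{u}}
\nc{\bo}{\mathfrak{b}}
\nc{\la}{\lambda}
\nc{\al}{\alpha}
\nc{\ka}{\kappa}
\nc{\C}{\mathbb C}
\nc{\Z}{\mathbb Z}
\nc{\cO}{\mathcal O}
\nc{\cC}{\mathcal C}
\nc{\T}{\otimes}
\nc{\U}{\mathrm U}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]

\begin{document}
\title[A short proof of Feigin's vanishing theorem]
{A short proof of Feigin's vanishing theorem for affine Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of E.~Feigin's theorem on the $\n_-$-homology of
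$L_\mu\T L_\la^*$, which underlies his second bosonic formula for affine
branching functions. The proof uses the Casimir operator and dimension
shifting. It needs no spectral sequences, no BGG resolution and no appeal to
the Garland-Lepowsky theorem.
\end{abstract}
\maketitle

\section*{Introduction}
Consider an affine Kac-Moody algebra $\g=\n\oplus\h\oplus\n_-$ and its set
$P^+\subset\h^*$ of dominant integral weights (of all levels). For $\la\in P^+$
write $L_\la$ for the irreducible module with highest weight $\la$ and
$L_\la^*$ for its restricted dual. A tensor product of two modules $L_\la$ is
completely reducible:
\begin{equation}
\label{tp}
L_{\la_1}\T L_{\la_2}\simeq\bigoplus_{\xi\in P^+}C_{\la_1\la_2}^\xi\T L_\xi,
\qquad C_{\la_1\la_2}^\xi=\Hom_\g(L_\xi,L_{\la_1}\T L_{\la_2}).
\end{equation}
The generating series of the dimensions of the multiplicity spaces are the
branching functions of $\g$.

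E.~Feigin \cite{F} derived two bosonic (alternating sign) formulas for these
functions by homological methods. His main theorem states that for all
$\la_1,\la_2,\mu\in P^+$
\begin{equation}
\label{goal}
H_n(\n_-,L_\mu\T L_{\la_1}^*)^{\la_2}\simeq
\begin{cases}
(C_{\la_1\la_2}^\mu)^*, & n=0,\\
0, & n>0,
\end{cases}
\end{equation}
where a superscript selects a weight space (Theorem 3.1 and Corollary 3.2 of
\cite{F}; we follow the numbering of the arXiv version). The difficulty is that
the ``fraction'' $L_\mu\T L_{\la_1}^*$ is in general outside the category
$\cO$, and the Casimir operator does not act on it. The proof in \cite{F}, the
only one we know of, combines the Garland-Lepowsky theorem \cite{GL}, BGG
resolutions, three spectral sequences and a computation of
$H_\bullet(\g,\h,L_\mu\T L_\nu^*)$, and ends with an inductive analysis of
differentials.

We deduce $(\ref{goal})$ from one identity. For every integrable module $E$ and
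every $\nu\in P^+$ we show that
\begin{equation}
\label{key}
H_n(\n_-,E)^\nu\simeq H_n(\n_-,E\T L_\nu^*)^0.
\end{equation}
To get $(\ref{goal})$, read $(\ref{key})$ from left to right, decompose
$L_{\la_1}^*\T L_{\la_2}^*$, and read $(\ref{key})$ from right to left.

The two sides of $(\ref{key})$ are the values of one functor on the Verma
module $M_\nu$ and on $L_\nu\T M_0$. These modules do belong to $\cO$, and the
Casimir operator splits $M_\nu$ off $L_\nu\T M_0$. To see that the complement
contributes nothing, we replace $M_0$ by a variable module $X$. The
contribution is visibly zero if $X$ is one-dimensional, and it is zero for a
family of induced modules by $\slt$ theory. Dimension shifting then shows that
it is zero for all $X$.

Several ingredients are borrowed. The use of $(\g,\h)$-homology comes from
\cite{F}, and the right hand side of $(\ref{key})$ is implicit in the proof of
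Proposition 3.3 there. For reductive groups the analogue of $(\ref{key})$ is a
known consequence of the vanishing theorem for dominant line bundles (see
\cite{CPSK}). Splitting a tensor product by the Casimir operator is the idea of
translation functors \cite{J, DGK}. Dimension shifting is used here as in the
usual proof of the Casselman-Osborne theorem \cite{CO}, and Lemma \ref{sl2} is
a Lie algebra form of the basic lemma of Demazure \cite{D}.

The plan is the following.

Section 1 contains the notation and the textbook facts we use.

Section 2 contains three short vanishing lemmas.

In Section 3 we prove $(\ref{key})$ and $(\ref{goal})$.

In Section 4 we show, for completeness, that both bosonic formulas of \cite{F}
follow directly from the Weyl-Kac character formula.

\section{Affine Lie algebras and relative homology}
Let $\g=\g_{fin}\T\C[t,t^{-1}]\oplus\C K\oplus\C d$ with $\g_{fin}$ simple and
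finite-dimensional, and put $\bo=\h\oplus\n$, $\bo_-=\h\oplus\n_-$. We write
$\al_i$, $\al_i^\vee$ for the simple roots and coroots, $e_i,f_i$ for the
Chevalley generators, $\slt^{(i)}$ for the span of $e_i,\al_i^\vee,f_i$, $Q$
for the root lattice and $\delta$ for the minimal positive imaginary root. We
fix $\rho\in\h^*$ with $\rho(\al_i^\vee)=1$ and the normalized invariant form
$(\cdot,\cdot)$, and set $\ka(\eta)=(\eta,\eta+2\rho)$.

The element $K$ is a positive combination of all the $\al_i^\vee$, and roots
vanish on it. Hence a dominant $\eta\in Q$ vanishes on all $\al_i^\vee$. Thus
\begin{equation}
\label{lev0}
Q\cap P^+=\Z\delta,\qquad \ka(m\delta)=2m(\delta,\rho)\ne0\ \text{ for } m\ne0.
\end{equation}

All modules below are $\h$-diagonalizable. A $\g$-module is integrable if all
$e_i,f_i$ act on it locally nilpotently; no other finiteness is assumed. The
category $\cO$ consists of the $\g$-modules with finite-dimensional weight
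spaces whose weights are bounded above by a finite set. It is closed under
submodules, quotients and tensor products. Each nonzero $X\in\cO$ contains a
singular vector, that is, a nonzero weight vector killed by $\n$. We denote by
$\cO_Q\subset\cO$ the full subcategory of modules with weights in $Q$. For a
$\bo$-module $N$ put $\Ind N=\U(\g)\T_{\U(\bo)}N$, so that
$M_\eta=\Ind\C_\eta$ is the Verma module.

Besides $(\ref{tp})$ (see \cite[\S10.7]{Kac}) we use three standard facts.

\smallskip
$a)$ The Casimir operator acts on every $X\in\cO$, commutes with $\g$ and with
all homomorphisms, and equals $\ka(\eta)$ on $M_\eta$
\cite[\S\S2.5, 2.6]{Kac}. Therefore $X$ is the direct sum of its generalized
eigenspaces $X_{[a]}$, $a\in\C$, and the functors $X\mapsto X_{[a]}$ are exact.

\smallskip
$b)$ If $\nu\in P^+$ and $\eta\ne\nu$ is a weight of $L_\nu$, then
$\ka(\eta)\ne\ka(\nu)$ \cite[Proposition 11.4]{Kac}.

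\smallskip
$c)$ Induction from $\bo$ or $\bo_-$ commutes with tensoring by a $\g$-module,
and for a $\bo_-$-module $V$ one has Shapiro's lemma
$$H_n(\g,\h,\U(\g)\T_{\U(\bo_-)}V)\simeq H_n(\bo_-,\h,V)=H_n(\n_-,V)^0$$
(see \cite[\S3.1]{Kum}). Here $H_\bullet(\g,\h,Y)$ is the homology of the
standard complex $[\Lambda^\bullet(\g/\h)\T Y]^0$.

\smallskip
Let $X^\omega$ be the twist of $X$ by the Chevalley involution; in particular
$L_\nu^\omega\simeq L_\nu^*$. For $\g$-modules $E$ and $X$ define
$$T_n(E,X)=H_n(\g,\h,E\T X^\omega).$$
The definition and fact $c)$ give
\begin{gather}
\label{move}
T_n(E,L_\nu\T X)\simeq T_n(E\T L_\nu^*,X),\\
\label{sh}
T_n(E,\Ind N)\simeq H_n(\n_-,E\T N^\omega)^0,\qquad
T_n(E,M_\eta)\simeq H_n(\n_-,E)^\eta.
\end{gather}

\section{Three vanishing lemmas}
Let $\cC$ be $\cO$ or $\cO_Q$. By a \emph{homology theory} on $\cC$ we mean a
sequence of additive functors $F_n$ from $\cC$ to vector spaces, zero for
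$n<0$, which turns short exact sequences into long exact homology sequences
and unions of chains of submodules into direct limits. We call $X\in\cC$
\emph{null} if $F_n(X)=0$ for all $n$, including $n=0$.

\begin{lem}
\label{dev}
Suppose that every nonzero $X\in\cC$ receives a nonzero homomorphism from a
null module. Then all modules in $\cC$ are null.
\end{lem}
\begin{proof}
Assume by induction that $F_{n-1}=0$ on $\cC$. Then $F_n$ preserves
surjections. Given $X\in\cC$, use Zorn's lemma to choose a submodule $Y$
maximal among those with $F_n(Y)=0$. If $Y\ne X$, some nonzero submodule $Y'/Y$
of $X/Y$ is a quotient of a null module. Then $F_n(Y'/Y)=0$, and so
$F_n(Y')=0$. This contradicts the choice of $Y$.
\end{proof}

The first application is the only case of the Garland-Lepowsky theorem that we
need.

\begin{lem}
\label{dom}
Let $\mu,\xi\in P^+$. Then $H_n(\n_-,L_\mu)^\xi$ is one-dimensional if $n=0$
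and $\xi=\mu$, and is zero otherwise.
\end{lem}
\begin{proof}
The weights of $\Lambda^\bullet(\n_-)\T L_\mu$ are $\le\mu$, and $\mu$ occurs
once, in degree $0$. So we may assume $\xi<\mu$. Then
$$\ka(\mu)-\ka(\xi)=(\mu-\xi,\mu+\xi+2\rho)>0.$$
Consider the homology theory $F_n(X)=H_n(\n_-,X_{[\ka(\mu)]})^\xi$ on $\cO$.
The module $M_\xi$ is null because $(M_\xi)_{[\ka(\mu)]}=0$. Any other Verma
module $M_\eta$ is null because it is $\U(\n_-)$-free, with total homology
$\C_\eta$. By Lemma \ref{dev} the module $L_\mu=(L_\mu)_{[\ka(\mu)]}$ is null.
\end{proof}

\begin{lem}
\label{sl2}
Let $\eta\in Q$ be non-dominant. Then $M_\eta$ is a quotient of a module
$I_\eta\in\cO_Q$ such that $T_n(E,I_\eta)=0$ for all $n$ and all integrable
$E$.
\end{lem}
\begin{proof}
Choose $i$ with $(\eta+\rho)(\al_i^\vee)\le0$. Let $\pi$ be the
finite-dimensional irreducible $(\h+\slt^{(i)})$-module with lowest weight
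$\eta+\rho$. Extend it to $\bo\oplus\C f_i$ by letting the positive root spaces
other than $\C e_i$ act by zero. The $\bo$-module $\pi\T\C_{-\rho}$ maps onto
$\C_\eta$, so $I_\eta=\Ind(\pi\T\C_{-\rho})$ maps onto $M_\eta$. By
$(\ref{sh})$,
$$T_n(E,I_\eta)\simeq H_n(\n_-,E\T\pi^\omega)^{-\rho}.$$

Write $\n_-=\C f_i\oplus\un$, where $\un$ is the sum of the other negative root
spaces. It is a subalgebra stable under $\slt^{(i)}$. The subcomplex
$D=\Lambda^\bullet(\un)\T E\T\pi^\omega$ of the standard complex is a sum of
finite-dimensional $\slt^{(i)}$-modules. Hence the map
$$f_i: D^{\al_i-\rho}\to D^{-\rho},$$
which goes from $\al_i^\vee$-weight $1$ to $\al_i^\vee$-weight $-1$, is
bijective.

The weight $-\rho$ part of the standard complex is
$D^{-\rho}\oplus(f_i\wedge D^{\al_i-\rho})$. With a suitable overall sign, its
differential satisfies Cartan's formula
$$\partial(f_i\wedge y)=f_i\cdot y-f_i\wedge\partial y.$$
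Since $f_i$ is surjective, every cycle is homologous to a cycle $f_i\wedge y$
with $y\in D^{\al_i-\rho}$. For such a cycle $f_i\cdot y=0$, and so $y=0$.
\end{proof}

\section{Homology of the fraction}

\begin{prop}
\label{ident}
For any integrable module $E$, any $\nu\in P^+$ and any $n$
$$H_n(\n_-,E)^\nu\simeq H_n(\n_-,E\T L_\nu^*)^0.$$
\end{prop}
\begin{proof}
For $X\in\cO_Q$ set
$$R(X)=\bigoplus_{a\ne\ka(\nu)}(L_\nu\T X_{[0]})_{[a]},\qquad
F_n(X)=T_n(E,R(X)).$$
The functor $R$ is exact and preserves unions of chains, so $F_\bullet$ is a
homology theory on $\cO_Q$. We have two kinds of null modules.

First, $I_\eta$ is null for every non-dominant $\eta\in Q$. Indeed, $R(I_\eta)$
is a direct summand of $L_\nu\T I_\eta$. By $(\ref{move})$, $F_n(I_\eta)$ is
then a direct summand of $T_n(E\T L_\nu^*,I_\eta)$, which vanishes by Lemma
\ref{sl2}.

Second, the one-dimensional modules $X=\C_{m\delta}$ are null, because
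$R(X)=0$. Indeed, for $m\ne0$ we have $X_{[0]}=0$ by $(\ref{lev0})$, and for
$m=0$ the Casimir operator equals $\ka(\nu)$ on $L_\nu\T X=L_\nu$.

Now let $X\in\cO_Q$ be nonzero. If $X$ has a singular vector of a non-dominant
weight $\eta$, we get a nonzero map $I_\eta\to M_\eta\to X$. Otherwise take any
singular vector $v$; by $(\ref{lev0})$ its weight is $m\delta$. Each $f_iv$ is
killed by $\n$ and has the non-dominant weight $m\delta-\al_i$, so $f_iv=0$.
Thus $\C v\simeq\C_{m\delta}$ is a submodule of $X$. Lemma \ref{dev} therefore
applies, and in particular $F_n(M_0)=0$.

The module $L_\nu\T M_0\simeq\Ind L_\nu$ has an exhaustive increasing
filtration with quotients $M_\eta$, where $\eta$ runs over the weights of
$L_\nu$ with multiplicities (order a weight basis of $L_\nu$ by the height of
$\nu-\eta$). So facts $a)$ and $b)$ give
$$L_\nu\T M_0\simeq M_\nu\oplus R(M_0).$$
Apply $T_n(E,\cdot)$. By $(\ref{move})$ and $(\ref{sh})$ the left hand side
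becomes $H_n(\n_-,E\T L_\nu^*)^0$, and the right hand side becomes
$H_n(\n_-,E)^\nu\oplus F_n(M_0)=H_n(\n_-,E)^\nu$.
\end{proof}

\begin{theo}
\label{main}
Let $\la_1,\la_2\in P^+$. For any integrable module $E$ and any $n$
\begin{equation}
\label{gen}
H_n(\n_-,E\T L_{\la_1}^*)^{\la_2}\simeq
\bigoplus_{\xi\in P^+}(C_{\la_1\la_2}^\xi)^*\T H_n(\n_-,E)^\xi.
\end{equation}
In particular, for $\mu\in P^+$ the space
$H_n(\n_-,L_\mu\T L_{\la_1}^*)^{\la_2}$ vanishes if $n>0$ and is isomorphic to
$(C_{\la_1\la_2}^\mu)^*$ if $n=0$.
\end{theo}
\begin{proof}
We use Proposition \ref{ident} for the integrable module $E\T L_{\la_1}^*$,
then the restricted dual of $(\ref{tp})$, and then Proposition \ref{ident} for
$E$:
\begin{align*}
H_n(\n_-,E\T L_{\la_1}^*)^{\la_2}
&\simeq H_n(\n_-,E\T L_{\la_1}^*\T L_{\la_2}^*)^0\\
&\simeq\bigoplus_{\xi\in P^+}(C_{\la_1\la_2}^\xi)^*\T H_n(\n_-,E\T L_\xi^*)^0\\
&\simeq\bigoplus_{\xi\in P^+}(C_{\la_1\la_2}^\xi)^*\T H_n(\n_-,E)^\xi.
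\end{align*}
For $E=L_\mu$ Lemma \ref{dom} leaves only the term with $n=0$ and $\xi=\mu$.
\end{proof}

The theorem also has a form for $\h'=\h\cap[\g,\g]$. Denote by $\eta'$ the
restriction of $\eta\in\h^*$ to $\h'$. As in \cite{F}, choose the sign of $d$
so that $\delta(d)=-1$, and assume from now on that
$\la_1(d)=\la_2(d)=\mu(d)=0$. The $\n$-invariants of $\h'$-weight $\mu'$ in
$L_{\la_1}\T L_{\la_2}$ form the space
$$C_{\la_1'\la_2'}^{\mu'}=\bigoplus_{m\in\Z}C_{\la_1\la_2}^{\mu-m\delta},$$
and $d$ acts on the $m$-th summand by $m$.

\begin{cor}
The space $H_n(\n_-,L_\mu\T L_{\la_1}^*)^{\la_2'}$ vanishes if $n>0$ and is the
graded dual of $C_{\la_1'\la_2'}^{\mu'}$ if $n=0$.
\end{cor}
\begin{proof}
Sum the statement of Theorem \ref{main} over the weights $\la_2+m\delta$,
$m\in\Z$, and use
$C_{\la_1,\la_2+m\delta}^\mu\simeq C_{\la_1\la_2}^{\mu-m\delta}$.
\end{proof}

\section{The bosonic formulas}
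Write $\ch_q$ for the trace of $q^d$, so that
$c_{\la_1'\la_2'}^{\mu'}(q)=\ch_qC_{\la_1'\la_2'}^{\mu'}$ is the branching
function. Let $W$ be the Weyl group, $l$ its length function and
$w*\eta=w(\eta+\rho)-\rho$. In \cite{F} the next two formulas arise as Euler
characteristics (Proposition 2.1 and, with $q$ replaced by $q^{-1}$, Theorem
3.2). As identities of series they require no homology: the classical
Brauer-Klimyk argument gives both, and we claim no novelty for it. For earlier
expressions of branching functions through string functions see \cite{KW, HR}.

\begin{prop}
One has
\begin{align}
\label{b1}
c_{\la_1'\la_2'}^{\mu'}(q)
&=\sum_{w\in W}(-1)^{l(w)}q^{(w*\la_1)(d)}\ch_q(L_{\la_2})^{(\mu-w*\la_1)'},\\
\label{b2}
c_{\la_1'\la_2'}^{\mu'}(q)
&=\sum_{w\in W}(-1)^{l(w)}q^{-(w*\mu)(d)}\ch_q(L_{\la_1})^{(w*\mu-\la_2)'},
\end{align}
and the same with $\la_1$ and $\la_2$ interchanged.
\end{prop}
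\begin{proof}
The Weyl-Kac formula \cite[\S10.4]{Kac} states that $A_0\ch L_\la=A_\la$ for
$\la\in P^+$, where $A_\la=\sum_w(-1)^{l(w)}e^{w*\la}$. The weights $w*\la$ are
distinct and $\le\la$, and only $\la$ is dominant among them
\cite[Proposition 3.12]{Kac}. Multiply the character of $(\ref{tp})$ by $A_0$
and take the coefficient of $e^\xi$, $\xi\in P^+$:
\begin{equation}
\label{m1}
\dim C_{\la_1\la_2}^\xi=\sum_{w\in W}(-1)^{l(w)}\dim(L_{\la_2})^{\xi-w*\la_1}.
\end{equation}
The sum is finite, since a nonzero term requires
$\xi-\la_2\le w*\la_1\le\la_1$. Now interchange $\la_1$ and $\la_2$. The weight
multiplicities of $L_{\la_1}$ are $W$-invariant and
$w^{-1}(\xi-w*\la_2)=w^{-1}*\xi-\la_2$. Hence
\begin{equation}
\label{m2}
\dim C_{\la_1\la_2}^\xi=\sum_{w\in W}(-1)^{l(w)}\dim(L_{\la_1})^{w*\xi-\la_2}.
\end{equation}
Put $\xi=\mu-m\delta$ in $(\ref{m1})$ and $(\ref{m2})$, multiply by $q^m$ and
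sum over $m\in\Z$. This gives $(\ref{b1})$ and $(\ref{b2})$, because $W$ fixes
$\delta$ and
$$\sum_{m\in\Z}q^m\dim(L_{\la_j})^{\eta-m\delta}
=q^{-\eta(d)}\ch_q(L_{\la_j})^{\eta'}$$
whenever $\eta(d)\in\Z$.
\end{proof}

\end{document}
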